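\documentclass[letterpaper,11pt]{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\hl}{\textsc{HL}}
\newcommand{\hhl}{\textsc{HHL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Separating Hierarchical and General Hub Labelings by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hub labeling gives each vertex of a graph a list of hubs, so that any two
lists share a vertex on a shortest path between their owners.
Goldberg, Razenshteyn, and Savchenko showed that requiring the hubs to respect
a hierarchy can cost a polynomial factor: for the $d$-dimensional hypercube,
the optimal size is $3^d$ with a hierarchy and $(2.5+o(1))^d$ without one.
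We give a short, self-contained proof of this result.
For hierarchical labels, we count subcubes.
For general labels, the upper bound comes from balls of random radii and the
lower bound from a double count of vertex pairs.
The constant $2.5$ comes directly from the binomial theorem.
\end{abstract}

\section{Introduction}

Distance queries in a graph can be answered from short labels computed in
advance.
In a \emph{hub labeling} (\hl)~\cite{CHKZ,GPPR}, each vertex records its
distances to some other vertices, its hubs, and any two vertices must have a
common hub on a shortest path between them.
Cohen et al.~\cite{CHKZ} approximate the smallest \hl\ within a logarithmic
factor by reducing the problem to set cover.
Abraham et al.~\cite{ADGW} study \emph{hierarchical} labelings (\hhl), which
are faster to compute.
In these the vertices are ranked, and no vertex has a hub ranked below itself.

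Goldberg, Razenshteyn, and Savchenko~\cite{GRS} determined the cost of this
restriction for the $d$-dimensional hypercube.
The smallest \hhl\ has size $3^d$, and the smallest \hl\ has size
$(2.5+o(1))^d$.
They obtain the first value by following the labels through transpositions of
the vertex order.
For the second, they bound the integrality gap of a set cover program,
symmetrize its dual, solve a family of densest subgraph problems, and estimate
the resulting binomial coefficients by entropy.
Babenko et al.~\cite{BGKSW} later found a larger gap on a different family of
graphs.

The only other proof of the \hl\ bounds that we know is due to
Wang~\cite{Wang}.
The upper bound there extends the symmetrized program of~\cite{GRS} to larger
alphabets and applies greedy set cover.
The lower bound weights vertex pairs by a tensor power of a $2\times2$ matrix
and controls each hub by a spectral norm.
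It also holds for Steiner hubs, which need not be vertices, and we do not
recover that extension.

In this paper we prove all the bounds of the separation directly, with no
linear programs, spectral norms, or entropy estimates.
We show that an \hhl\ spends a separate label entry on each of the $3^d$
subcubes, and that the optimal \hl\ size lies between $2.5^d/(2d+2)$ and
$(d+1)^2\cdot2.5^d$.
The \hl\ bounds have a common explanation.
Two vertices at distance $2r$ have about $4^r$ midpoints, so it is enough for a
label to contain about a $4^{-r}$ fraction of the vertices at distance $r$.
Conversely, any hub of such a pair is at distance at least $r$ from one of its
ends, and this rules out doing much better.
The fractions add up to $(1+1/4)^d$ hubs per vertex, or $2.5^d$ in all.

Several ingredients are borrowed.
The \hhl\ of size $3^d$ is from~\cite{GRS}, and the fact that the top vertex of
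a subcube is a forced hub underlies the canonical labelings
of~\cite{ADGW,GRS}.
Counting the faces of a polytope by their top vertices is classical
(e.g.,~\cite{Kalai}).
Sampling hubs and then repairing the uncovered pairs is a standard device
(e.g.,~\cite{ADKP}), and Kosowski and Viennot~\cite{KV} use random values to
select hubs from the middle of shortest paths.
The importance of midpoints in the hypercube is already visible in~\cite{GRS},
where the ratio of binomial coefficients in our lower bound appears as the
value of a dual solution.

Section~\ref{sec:prelim} sets up notation and Section~\ref{sec:hhl} determines
the \hhl\ size.
Sections~\ref{sec:upper} and~\ref{sec:lower} bound the \hl\ size from above and
from below.
We close with some remarks in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}

Fix $d\ge1$.
The \emph{hypercube} has the $n=2^d$ strings of $\{0,1\}^d$ as vertices, with
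an edge of length one between strings that differ in a single position.
Thus $\dist(s,t)$ is the number of positions in which $s$ and $t$ differ.
A \emph{subcube} is obtained by fixing some positions and leaving the others
free.
Each position is $0$, $1$, or free, so there are $3^d$ subcubes.
The vertices on shortest $s$--$t$ paths form the subcube $H_{st}$, in which the
positions where $s$ and $t$ agree are fixed to their common values.

A \emph{labeling} $L$ assigns to each vertex $v$ a set $L(v)$ of vertices, the
\emph{hubs} of $v$.
An \emph{entry} is a pair $(v,h)$ with $h\in L(v)$, and the \emph{size} $|L|$
is the number of entries.
A pair $s,t$ is \emph{covered} if $L(s)\cap L(t)\cap H_{st}$ is nonempty.
A labeling is an \hl\ if it covers all pairs, including, as in~\cite{GRS},
those with $s=t$.
We write $\OPT$ for the minimum size of an \hl.

An \hl\ is an \hhl\ if the vertices can be totally ordered so that $h\ge v$ for
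every entry $(v,h)$.
The definition in~\cite{GRS} asks that the entries themselves form a partial
order.
This implies our condition, and the \hhl\ we construct satisfies both, so the
results hold under either definition.

Both \hl\ bounds use the following case of the binomial theorem, in which $v$
and $h$ range over all vertices:
\begin{equation}
\label{eq:sum}
\sum_{v,h}4^{-\dist(v,h)}
=\sum_{r=0}^d 2^d\binom dr4^{-r}
=2^d\Bigl(1+\frac14\Bigr)^d
=2.5^d .
\end{equation}

\section{The Exact HHL Size for Hypercubes}
\label{sec:hhl}

We begin with the labeling of~\cite{GRS}.
View vertices as subsets of $\{1,\ldots,d\}$, and let $L(v)$ consist of all
subsets of $v$.
The hub $s\cap t$ covers the pair $s,t$, and the entries form the partial order
of reverse inclusion.
In an entry $(v,h)$, each element lies in both sets, in $v$ only, or in
neither, so $|L|=3^d$.
Next we show that no \hhl\ is smaller.

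\begin{theorem}
\label{tm:hhl}
The minimum size of an \hhl\ of the $d$-dimensional hypercube is $3^d$.
\end{theorem}
\begin{proof}
Let $L$ be an \hhl.
Given a subcube $Q$, let $h$ be its highest vertex, and let $v$ be obtained
from $h$ by flipping all free positions of $Q$.
Then $Q=H_{vh}$, so some vertex of $Q$ belongs to both $L(v)$ and $L(h)$.
No vertex of $L(h)$ is below $h$, so this vertex is $h$ itself, and $(v,h)$ is
an entry.
The entry determines $Q=H_{vh}$.
Hence the $3^d$ subcubes give $3^d$ distinct entries.
\end{proof}

\section{An $O(d^2\cdot2.5^d)$ HL for Hypercubes}
\label{sec:upper}

In this section we make each vertex a hub for a ball of random radius around
it.
Set $K=d(d+1)$, and let each vertex $h$ independently draw a uniform number
$x_h\in[0,1]$.
We build the labels in two steps.
\begin{enumerate}
\item Put $h$ in $L(v)$ whenever $x_h\le K\cdot4^{-\dist(v,h)}$.
\item For each ordered pair $(s,t)$ that the first step leaves uncovered, add
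$t$ to $L(s)$.
\end{enumerate}
Since $K\ge1$, the first step puts every vertex $t$ in its own label.
The second step therefore covers all remaining pairs, and the result is always
an \hl.

\begin{theorem}
\label{tm:upper}
The expected size of this \hl\ is at most $(d+1)^2\cdot2.5^d$.
\end{theorem}
\begin{proof}
By~(\ref{eq:sum}), the first step creates at most $K\cdot2.5^d$ entries in
expectation.

Now fix $s,t$ at distance $k$, and let $r=\lceil k/2\rceil$.
The subcube $H_{st}$ has $\binom kr$ vertices at distance $r$ from $s$, and
they are at distance $k-r\le r$ from $t$.
Any such vertex $h$ with $x_h\le K\cdot4^{-r}$ covers the pair in the first
step.
As $\binom kr$ is the largest of $k+1$ binomial coefficients with sum $2^k$,
\[
\binom kr\ge\frac{2^k}{k+1}\ge\frac{4^r}{2(d+1)} .
\]
The numbers $x_h$ are independent, and $\Pr[x_h>a]\le e^{-a}$ for all $a\ge0$.
So the pair is left uncovered with probability at most
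\[
\exp\Bigl(-K\cdot4^{-r}\binom kr\Bigr)\le e^{-d/2}.
\]
There are $4^d$ ordered pairs, so the second step adds at most
$(4/\sqrt e)^d<2.5^d$ entries in expectation.
The total is at most $(K+1)\cdot2.5^d\le(d+1)^2\cdot2.5^d$.
\end{proof}

\section{A Matching HL Lower Bound}
\label{sec:lower}

For the lower bound we charge each pair to the end that is farther from its
hub.

\begin{theorem}
\label{tm:lower}
Every \hl\ $L$ of the $d$-dimensional hypercube has $|L|\ge2.5^d/(2d+2)$.
\end{theorem}
\begin{proof}
Fix an integer $r$ with $0\le r\le d/2$, and consider the $2^d\binom d{2r}$
ordered pairs at distance $2r$.
Say that an entry $(s,h)$ \emph{serves} such a pair $(s,t)$ if $h\in H_{st}$
and $\dist(s,h)\ge r$.
A hub that covers the pair is at distance at least $r$ from $s$ or from $t$, so
$(s,t)$ or $(t,s)$ is served.
Thus at least half of the pairs are served.

Given an entry $(s,h)$ with $\dist(s,h)\ge r$, fix $r$ positions in which $h$
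differs from $s$.
If the entry serves $(s,t)$, then $t$ differs from $s$ in these positions and
in exactly $r$ others.
So each entry serves at most $\binom{d-r}r$ pairs, and
\begin{equation}
\label{eq:count}
2|L|\ \ge\ 2^d\,\frac{\binom d{2r}}{\binom{d-r}r}
\ =\ 2^d\,\frac{\binom dr}{\binom{2r}r}
\ \ge\ 2^d\binom dr4^{-r}.
\end{equation}
The equality holds because $\binom d{2r}\binom{2r}r$ and
$\binom dr\binom{d-r}r$ both count ordered pairs of disjoint $r$-element
subsets of $\{1,\ldots,d\}$.

The right side of~(\ref{eq:count}) is the $r$th term of the sum
in~(\ref{eq:sum}).
For $r>d/2$ the $r$th term is smaller than the $(d-r)$th, so all $d+1$ terms
are at most $2|L|$.
Therefore $2.5^d\le(d+1)\cdot2|L|$.
\end{proof}

Some outcome of the random construction has size at most its expectation, so
Theorems~\ref{tm:upper} and~\ref{tm:lower} give
\[
\frac{2.5^d}{2(d+1)}\ \le\ \OPT\ \le\ (d+1)^2\cdot2.5^d .
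\]
Taking $d$th roots and recalling Theorem~\ref{tm:hhl}, we obtain the result
of~\cite{GRS}.

\begin{theorem}
$\OPT=(2.5+o(1))^d$, while the smallest \hhl\ has size $3^d$.
The ratio of the two sizes is $n^{\log_2 1.2-o(1)}=\Omega(n^{0.26})$.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conc}

We have used only crude estimates of binomial coefficients.
With Stirling's formula, the middle expression in~(\ref{eq:count}) is
$\Omega(2.5^d)$ at $r=\lfloor d/5\rfloor$, and $K=O(d^{3/2})$ suffices in
Section~\ref{sec:upper}.
The same proofs then place $\OPT$ between $\Omega(2.5^d)$ and
$O(d^{3/2}\cdot2.5^d)$.
We do not know the correct polynomial factor.

The authors of~\cite{GRS} ask what near-optimal labels look like, and
Section~\ref{sec:upper} gives one answer.
If we take $K=4d(d+1)$, the second step is needed with probability at most
$(4/e^2)^d$.
With high probability the whole labeling is then described by one radius per
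vertex: $h$ is a hub of exactly the vertices in its ball.
Our radii are random, and it would be interesting to have a simple
deterministic formula for them.

\end{document}
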